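\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Chow}{\mathrm{Chow}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}
\title{Filtrations and prescribed scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sz\'ekelyhidi's theorem that on a cscK manifold with
finite automorphism group, every filtration of positive norm has positive
Futaki invariant. Instead of blowing up a point, we keep the manifold fixed and
perturb its scalar curvature using the inverse function theorem. The same
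estimate shows that the asymptotic Chow weight is positive.
\end{abstract}

\section{Introduction}
Let $(X,L)$ be a polarized complex manifold. A filtration $\chi$ of its
homogeneous coordinate ring determines a test-configuration $\chi^{(k)}$ in
each degree $k$. Sz\'ekelyhidi~\cite{Sz15} defined the Futaki invariant, the
asymptotic Chow weight and the norm of $\chi$ as lower limits along this
sequence; the definitions are recalled in Section~\ref{sec:filt}. Our aim is to
give a simpler proof of his main result, which concerns constant scalar
curvature K\"ahler (cscK) metrics.

\begin{thmA}
Let $(X,L)$ have finite automorphism group, and let $c_1(L)$ contain a cscK
metric. Then every filtration $\chi$ with $\Vert\chi\Vert_2>0$ has
$\Fut(\chi)>0$ and $\Chow_\infty(\chi)>0$.
\end{thmA}

\noindent The first inequality is Theorem A of \cite{Sz15}. The second is
Proposition 11 of that paper, where it needs a further argument. Here both come
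from one estimate.

Two approaches to the first inequality are known to us. The original one
extends Stoppa's proof of K-stability~\cite{Sto09}, by destabilizing a blowup
of $X$. It uses the gluing theorem of Arezzo-Pacard~\cite{AP06}, Donaldson's
theorem on balanced metrics~\cite{Don01}, and the Okounkov bodies of filtered
linear series~\cite{BC11}. The point to blow up is supplied by a theorem of
Boucksom on asymptotic base points, proved in the appendix to \cite{Sz15}. The
second approach is variational. Berman-Darvas-Lu~\cite{BDL20} proved that the
K-energy is coercive, and this implies uniform K-stability by
Boucksom-Hisamoto-Jonsson~\cite{BHJ19}. See Boucksom-Jonsson~\cite{BJ18,BJ25}
for the relation to filtrations and for stronger results. This approach gives
more than Theorem A, but it rests on the convexity of the K-energy along weak
geodesics~\cite{BB17}, on the theory of finite energy potentials, and on the
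regularity of weak minimizers.

We use none of these stability or existence results, and all of our metrics
are smooth metrics on $X$ itself. Besides the inverse function theorem and
standard elliptic theory, we need only the two facts behind Donaldson's short
proof of K-semistability~\cite{Don05}. These are the Bergman kernel expansion
and an inequality for one-parameter subgroups. They hold on every polarized
manifold, and we state them in Section~\ref{sec:tc}.

The argument has two steps. In Section~\ref{sec:envelope} we attach to $\chi$ a
bounded function $v$ on $X$. We show that if $\Vert\chi\Vert_2>0$, then on a
set of positive measure $v$ is smaller than the limiting average weight of
$\chi$. In Section~\ref{sec:proof} we deform the cscK metric slightly, so as to
add a bump to its scalar curvature where $v$ is small. Donaldson's computation,
carried out for the deformed metric, then gives a positive lower bound in place
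of zero.

Several of the ideas have earlier sources. Deducing stability from the
semistability of a perturbed problem is the strategy of Stoppa, who attributes
it to Donaldson and Sz\'ekelyhidi, and who mentions the possibility of
perturbing the equation \cite[Remark 1.7]{Sto09}. Dervan~\cite{Der16} applied
Donaldson's computation to twisted cscK metrics. Berman-Berndtsson~\cite{BB17}
perturbed the cscK equation by a volume form in their proof of uniqueness. Up
to regularization, $v$ is the point at time one on the geodesic ray of
Phong-Sturm~\cite{PS07} and Ross-Witt Nystr\"om~\cite{RWN14} (see also
Finski~\cite{Fin22}), although we need no results about this ray. Finally, in
Proposition~\ref{prop:gap} we take limits in a multilinear expression one entry
at a time, a device borrowed from Boucksom's appendix to \cite{Sz15}.

\section{Test-configurations and the Bergman kernel}\label{sec:tc}
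Write $n=\dim X$, $R_k=H^0(X,L^k)$ and $d_k=\dim R_k$. We keep the standing
assumption of \cite{Sz15} that $R=\bigoplus_{k\geq0}R_k$ is generated by $R_1$.
As usual, automorphisms of $(X,L)$ are taken modulo the scalars acting on $L$.

\subsection{Flags and their invariants}
A \emph{flag} $\eta$ on $R_m$ is an increasing family of subspaces
$(W_i)_{i\in\mathbf{Z}}$, with $W_i=0$ for $i\ll0$ and $W_i=R_m$ for $i\gg0$.
The weight of a non-zero $s\in R_m$ is
\[ \lambda_\eta(s)=-\min\{i\,:\,s\in W_i\}. \]
A basis $(s_a)$ of $R_m$ is \emph{adapted} to $\eta$ if each $W_i$ is spanned
by a subset of it. For any inner product, the Gram-Schmidt process gives an
adapted orthonormal basis. We call the integers $\lambda_a=\lambda_\eta(s_a)$
the weights of $\eta$, and write $w(\eta)$ for their sum. For $l\geq1$, let
$\eta^l$ be the flag on $R_{ml}$ whose $i$-th subspace is
\[ \sum_{i_1+\ldots+i_l=i}W_{i_1}\cdots W_{i_l}. \]

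The test-configuration of exponent $m$ defined by $\eta$ is the closure of the
image of
\[ X\times\mathbf{C}^*\to\mathbf{P}^{d_m-1}\times\mathbf{C},\qquad
(x,\tau)\mapsto\big([\tau^{-\lambda_a}s_a(x)],\tau\big). \]
For large $l$, the weights of the $\mathbf{C}^*$-action on the sections of
$\mathcal{O}(l)$ over the central fiber are the weights of $\eta^l$. There are
expansions
\[ \begin{aligned}
d_{ml}&=a_0(ml)^n+a_1(ml)^{n-1}+\ldots,\\
w(\eta^l)&=b_0(ml)^{n+1}+b_1(ml)^n+\ldots,
\end{aligned} \]
and the squares of the weights of $\eta^l$ sum to $c_0(ml)^{n+2}+\ldots$ (see
\cite{Don02,Don05}). With the conventions of \cite{Sz15}, the Futaki invariant,
the norm and the Chow weight are
\[ \Fut(\eta)=\frac{a_1b_0-a_0b_1}{a_0^2},\quad
\Vert\eta\Vert_2^2=c_0-\frac{b_0^2}{a_0},\quad
\Chow(\eta)=m\beta(\eta)-\frac{w(\eta)}{d_m}, \]
where $\beta(\eta)=b_0/a_0$. Thus if we divide the weights of $\eta^l$ by $ml$
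and let $l\to\infty$, their mean tends to $\beta(\eta)$ and their variance
tends to $\Vert\eta\Vert_2^2/a_0$. Since $(\eta^l)^j=\eta^{lj}$, the
expansions also give
\begin{equation}\label{eq:powers}
\beta(\eta^l)=\beta(\eta),\qquad \Fut(\eta)=\lim_{l\to\infty}\Chow(\eta^l).
\end{equation}

\subsection{Bergman rays}
Let $h$ be a Hermitian metric on $L$ whose curvature is a K\"ahler form
$\omega\in c_1(L)$. The curvature of $he^{-\psi}$ is
$\omega_\psi=\omega+\frac{i}{2\pi}\partial\bar\partial\psi$, and we call a
smooth function $\psi$ a \emph{potential} if $\omega_\psi>0$. Let
$V=\int_X\omega^n$, and let $d\mu=\omega^n/V$. We normalize the scalar
curvature by $S(\omega)\,\omega^n=\frac n2\mathrm{Ric}(\omega)\wedge
\omega^{n-1}$, with $\mathrm{Ric}(\omega)\in c_1(X)$, and write $\overline{S}$
for its average.

Give $R_m$ the inner product with $\Vert s\Vert^2=\int_X|s|_h^2\,d\mu$. For an
orthonormal basis $(s_a)$, the normalized Bergman kernel is
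$\rho_m=d_m^{-1}\sum_a|s_a|_h^2$. The first result that we quote is its
expansion, which goes back to Tian~\cite{Tian90}.

\begin{thm}[Catlin~\cite{Cat99}, Zelditch~\cite{Zel98}, Lu~\cite{Lu00}]
\label{thm:bergman}
As $m\to\infty$,
\[ \rho_m=1+\frac{S(\omega)-\overline{S}}{m}+O(m^{-2})
\quad\text{ in }C^2(X). \]
\end{thm}

Now suppose that the orthonormal basis is adapted to a flag $\eta$. The
\emph{Bergman ray} of $\eta$ with respect to $h$ is the family of potentials
\[ \phi_t=\frac1m\log\Big(\frac1{d_m}\sum_ae^{t\lambda_a}|s_a|_h^2\Big). \]
At each point of $X$ it is a convex function of $t$. Its initial value does not
depend on $\eta$, and by Theorem~\ref{thm:bergman} it satisfies
\begin{equation}\label{eq:phi0}
\phi_0=m^{-1}\log\rho_m=O(m^{-2})\quad\text{ in }C^2(X).
\end{equation}
The second result that we quote is the following.

\begin{thm}[Donaldson~\cite{Don05}]\label{thm:slope}
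For every flag $\eta$ on $R_m$ and every $t$,
\[ \frac1V\int_X\dot\phi_t\,\omega_{\phi_t}^n\leq\beta(\eta). \]
\end{thm}

\noindent To match this with \cite{Don05}, note that the left hand side is the
average of the Hamiltonian $\sum\lambda_a|z_a|^2/(m\sum|z_a|^2)$ over the fiber
of the test-configuration at $\tau=e^{-t/2}$, for the Fubini-Study volume form.
It is non-decreasing in $t$ by the proof of \cite[Proposition 2]{Don05}. Its
limit is the average over the central fiber, which equals $b_0/a_0$ by
\cite[Proposition 3]{Don05}. These facts go back to Zhang~\cite{Zh96}, and the
formula for the limit can also be found, for arbitrary ample
test-configurations, in \cite[Section 3]{BHJ19}.

\section{Filtrations}\label{sec:filt}
We recall the definitions from \cite{Sz15}.

\begin{defn}
A \emph{filtration} $\chi$ is an increasing sequence
$\mathbf{C}=F_0R\subset F_1R\subset\ldots$ of finite dimensional graded
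subspaces of $R$, whose union is $R$, and which satisfies
$(F_iR)(F_jR)\subset F_{i+j}R$. Set $F_iR=0$ for $i<0$, and let $\chi^{(k)}$ be
the flag $(F_iR\cap R_k)_i$ on $R_k$. Then
\begin{gather*}
\Fut(\chi)=\liminf_{k\to\infty}\Fut(\chi^{(k)}),\qquad
\Chow_\infty(\chi)=\liminf_{k\to\infty}\Chow(\chi^{(k)}),\\
\Vert\chi\Vert_2=\liminf_{k\to\infty}\Vert\chi^{(k)}\Vert_2.
\end{gather*}
\end{defn}

From now on we fix a filtration $\chi$, and we set
\[ \beta_k=\beta(\chi^{(k)}),\qquad\beta_\infty=\liminf_{k\to\infty}\beta_k. \]
Write $\lambda(s)$ for the weight of a non-zero $s\in R_k$ with respect to
$\chi^{(k)}$, and choose $N$ with $R_1\subset F_NR$. Since $R_1$ generates $R$,
multiplicativity gives
\begin{equation}\label{eq:weights}
-Nk\leq\lambda(s)\leq0,\qquad\lambda(ss')\geq\lambda(s)+\lambda(s').
\end{equation}

We say that a flag $\eta$ on $R_m$ is \emph{subordinate} to $\chi$ if
\[ -Nm\leq\lambda_\eta(s)\leq\lambda(s)\quad\text{ for all non-zero }
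s\in R_m. \]
In this case $-N\leq\beta(\eta)\leq0$. The flags that matter to us are the
$(\chi^{(k)})^l$ for $k,l\geq1$. They are subordinate, because the $i$-th
subspace of $(\chi^{(k)})^l$ lies in $F_iR$, and is all of $R_{kl}$ when
$i=Nkl$.

\section{The envelope of a filtration}\label{sec:envelope}
Fix a metric $h$ on $L$ with positive curvature $\omega$. We define functions
on $X$ by
\[ v_k(x)=\frac1k\sup\Big\{\log|s(x)|_h^2+\lambda(s)\,:\,s\in R_k,\
\sup_X|s|_h=1\Big\}, \]
and we call $v=\sup_{k\geq1}v_k$ the \emph{envelope} of $\chi$. These functions
are lower semicontinuous. By \eqref{eq:weights} they are non-positive, and
$(j+k)v_{j+k}\geq jv_j+kv_k$. As $R_1$ has no base points, there is a constant
$B$ with $v_k\geq v_1\geq-B$ for all $k$. If $k=qj+r$ with $0\leq r<j$, then
$kv_k\geq qjv_j+rv_1\geq kv_j-Bj$, so
\begin{equation}\label{eq:fekete}
v_j\leq v_k+Bj/k.
\end{equation}
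In particular $v_k\to v$ pointwise.

We first compare $v_m$ with Bergman rays at time one.

\begin{lem}\label{lem:compare}
Let $\psi$ be a potential, and let $\eta$ be a subordinate flag on $R_m$. Let
$\phi_t$ be the Bergman ray of $\eta$ with respect to $h'=he^{-\psi}$.
\begin{enumerate}
\item We have $\phi_1\leq v_m+2\sup|\psi|+o(1)$.
\item If $\psi=0$ and $\eta=\chi^{(m)}$, then $\phi_1\geq v_m-o(1)$.
\end{enumerate}
Here $o(1)$ denotes constants that are independent of $\eta$ and tend to zero
as $m\to\infty$.
\end{lem}
\begin{proof}
Let $(s_a)$ be the adapted orthonormal basis defining $\phi_t$. Note that
$m^{-1}\log d_m\to0$.
\begin{enumerate}
\item Since $\lambda_a\leq\lambda(s_a)$, the definition of $v_m$ gives
$e^{\lambda_a}|s_a|_h^2\leq e^{mv_m}\sup|s_a|_h^2$. Replacing $h$ by $h'$ on
both sides costs a factor of at most $e^{2m\sup|\psi|}$. For large $m$,
Theorem~\ref{thm:bergman} applied to $h'$ gives $|s_a|_{h'}^2\leq2d_m$, so
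\[ e^{\lambda_a}|s_a|_{h'}^2\leq2d_m\,e^{m(v_m+2\sup|\psi|)}. \]
Now average over $a$ and take logarithms.
\item Let $s=\sum z_as_a$ satisfy $\sup|s|_h=1$. Then $\sum|z_a|^2\leq1$, as
$\mu$ is a probability measure. Since the basis is adapted, $z_a=0$ unless
$\lambda_a\geq\lambda(s)$. The Cauchy-Schwarz inequality gives
\[ e^{\lambda(s)}|s|_h^2\leq\sum_ae^{\lambda_a}|s_a|_h^2=d_me^{m\phi_1}, \]
and we take the supremum over $s$.\qedhere
\end{enumerate}
\end{proof}

Next we recall the Monge-Amp\`ere energy in its multilinear form. For
potentials $\psi_0,\ldots,\psi_n$, set
\[ \langle\psi_0,\ldots,\psi_n\rangle=\frac1{(n+1)V}\sum_{i=0}^n\int_X
\psi_i\,\omega^i\wedge\omega_{\psi_{i+1}}\wedge\ldots\wedge\omega_{\psi_n}. \]
This is symmetric in its entries. Indeed, exchanging $\psi_i$ and $\psi_{i+1}$
affects only two of the terms, and their sum is unchanged by integration by
parts. As $\psi_0$ occurs in the first term only, we have
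\begin{equation}\label{eq:change}
\langle\psi_0,\psi_1,\ldots,\psi_n\rangle-
\langle\psi_0',\psi_1,\ldots,\psi_n\rangle
=\frac1{n+1}\int_X(\psi_0-\psi_0')\,d\nu,
\end{equation}
where $d\nu=V^{-1}\omega_{\psi_1}\wedge\ldots\wedge\omega_{\psi_n}$ is a smooth
probability measure. So the pairing is non-decreasing in each entry, and adding
a constant to all of the entries adds the same constant to the pairing. It also
follows that the energy $E(\psi)=\langle\psi,\ldots,\psi\rangle$ satisfies
\begin{equation}\label{eq:dE}
\frac{d}{dt}E(\phi_t)=\frac1V\int_X\dot\phi_t\,\omega_{\phi_t}^n.
\end{equation}

The following result is the only place where the norm of $\chi$ is used.

\begin{prop}\label{prop:gap}
If $\Vert\chi\Vert_2>0$, then $\essinf_Xv<\beta_\infty$.
\end{prop}
\begin{proof}
Write $c=\essinf_Xv$, so that $c\leq0$. Let $\phi_t$ be the Bergman ray of
$\chi^{(k)}$ with respect to $h$. By Lemma~\ref{lem:compare}, we can subtract a
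constant of size $o(1)$ from $\phi_1$ to obtain a potential $u_k$ with
\[ v_k-o(1)\leq u_k\leq v_k. \]
The $u_k$ are uniformly bounded and converge pointwise to $v$. Integrating
\eqref{eq:dE} over $[0,1]$, and using Theorem~\ref{thm:slope} and
\eqref{eq:phi0}, we get
\[ E(u_k)\leq\beta_k+o(1). \]
For fixed $j$, the inequality \eqref{eq:fekete} gives $u_j\leq u_k+o(1)$
uniformly on $X$ as $k\to\infty$. By the monotonicity of the pairing, it
follows that
\begin{equation}\label{eq:mixed}
\langle u_{j_0},\ldots,u_{j_n}\rangle\leq\liminf_{k\to\infty}E(u_k)
\leq\beta_\infty\quad\text{ for all }j_0,\ldots,j_n.
\end{equation}

For any fixed potentials $\psi_1,\ldots,\psi_n$, we have $v\geq c$ almost
everywhere for the smooth measure $\nu$ in \eqref{eq:change}. Dominated
convergence therefore gives
\[ \lim_{j\to\infty}\langle u_j,\psi_1,\ldots,\psi_n\rangle\geq
\langle c,\psi_1,\ldots,\psi_n\rangle. \]
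Using this and symmetry, we let $j_n,j_{n-1},\ldots,j_1$ tend to infinity in
\eqref{eq:mixed}, one after another, each time replacing the corresponding
entry by $c$. We arrive at $\langle u_{j_0},c,\ldots,c\rangle\leq\beta_\infty$,
and letting $j_0\to\infty$ we obtain
\begin{equation}\label{eq:gap}
c+\frac1{n+1}\int_X(v-c)\,d\mu\leq\beta_\infty.
\end{equation}

Suppose now that $\beta_\infty\leq c$. Then \eqref{eq:gap} shows that
$\beta_\infty=c$ and that $v=c$ almost everywhere. The set $\{v>c\}$ is open
and has measure zero, so it is empty. Evaluating $v_m$ at a point where $|s|_h$
is maximal, we find that $\lambda(s)\leq cm$ for all $m$ and all non-zero
$s\in R_m$.

The weights of $(\chi^{(k)})^l$, divided by $kl$, are therefore numbers
$x_a\in[-N,c]$. Their variance is at most the mean of $(c-x_a)^2$, and
$(c-x_a)^2\leq N(c-x_a)$. Letting $l\to\infty$ we get
\[ \Vert\chi^{(k)}\Vert_2^2\leq a_0N(c-\beta_k). \]
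Since $\beta_\infty=c$, this implies $\Vert\chi\Vert_2=0$, contrary to our
assumption.
\end{proof}

\section{Extending Donaldson's argument}\label{sec:proof}
We can now prove Theorem A, which we restate for convenience.

\begin{thm}
Let $(X,L)$ have finite automorphism group, and let $\omega\in c_1(L)$ be a
cscK metric. If $\Vert\chi\Vert_2>0$, then $\Fut(\chi)>0$ and
$\Chow_\infty(\chi)>0$.
\end{thm}
\begin{proof}
Let $h$ have curvature $\omega$, and let $v$ be the corresponding envelope. By
Proposition~\ref{prop:gap} we can choose $\gamma$ with
\[ \essinf_Xv<\gamma<\beta_\infty. \]
The function $v$ is bounded, so by approximating the characteristic function of
$\{v<\gamma\}$ in $L^1$ we find a smooth $f\geq0$ with
$\int_X(\gamma-v)f\,d\mu>0$.

By Lemma~\ref{lem:ift} below, for small $\epsilon>0$ there is a potential
$\psi$ such that $S(\omega_\psi)-\epsilon f$ is constant, and $\psi\to0$ in
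$C^2$ as $\epsilon\to0$. Write $h'=he^{-\psi}$, $\omega'=\omega_\psi$ and
$d\mu'=(\omega')^n/V$. We fix $\epsilon>0$ so small that
\begin{equation}\label{eq:choice}
\int_X\big(\gamma-v-2\sup|\psi|\big)f\,d\mu'>0.
\end{equation}
Setting $\overline{f}=\int_Xf\,d\mu'>0$, we have
$S(\omega')-\overline{S}=\epsilon(f-\overline{f})$.

Let $\eta$ be any subordinate flag on $R_m$. Let $\phi_t$ be its Bergman ray
and $\rho_m$ the Bergman kernel, both with respect to $h'$, and define
\[ H=\beta(\eta)-\dot\phi_0
=\beta(\eta)-\frac{\sum_a\lambda_a|s_a|_{h'}^2}{m\sum_a|s_a|_{h'}^2}. \]
Both $\beta(\eta)$ and $\dot\phi_0$ lie in $[-N,0]$, so $|H|\leq N$. Because of
this, the error terms below, which refer to $m\to\infty$, are uniform in
$\eta$. The $s_a$ have unit norm, so
$\int_X\dot\phi_0\,\rho_m\,d\mu'=w(\eta)/(md_m)$. Together with
Theorem~\ref{thm:bergman} this gives
\begin{equation}\label{eq:chow}
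\begin{aligned}
\Chow(\eta)&=m\int_XH\rho_m\,d\mu'\\
&=(m-\epsilon\overline{f})\int_XH\,d\mu'+\epsilon\int_XHf\,d\mu'+O(m^{-1}).
\end{aligned}
\end{equation}

We bound the two integrals in the last line from below. By \eqref{eq:phi0} we
have $(\omega'_{\phi_0})^n=(1+O(m^{-2}))(\omega')^n$, so
Theorem~\ref{thm:slope} at $t=0$ gives
\[ \int_XH\,d\mu'\geq-O(m^{-2}). \]
For the other integral, convexity in $t$, Lemma~\ref{lem:compare} and
\eqref{eq:phi0} give
\[ \dot\phi_0\leq\phi_1-\phi_0\leq v+2\sup|\psi|+o(1). \]
Since $f\geq0$, it follows from \eqref{eq:choice} that
\[ \int_XHf\,d\mu'\geq\overline{f}\,\big(\beta(\eta)-\gamma\big)-o(1). \]
Substituting both bounds into \eqref{eq:chow}, we find that all subordinate
flags $\eta$ on $R_m$ satisfy
\begin{equation}\label{eq:main}
\Chow(\eta)\geq\epsilon\overline{f}\,\big(\beta(\eta)-\gamma\big)-o(1).
\end{equation}

Take $\eta=(\chi^{(k)})^l$ in \eqref{eq:main}, and let $l\to\infty$ with $k$
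fixed. By \eqref{eq:powers} we get
$\Fut(\chi^{(k)})\geq\epsilon\overline{f}\,(\beta_k-\gamma)$ for every $k$, and
so
\[ \Fut(\chi)\geq\epsilon\overline{f}\,(\beta_\infty-\gamma)>0. \]
Taking instead $\eta=\chi^{(m)}$ in \eqref{eq:main} and letting $m\to\infty$,
we get the same lower bound for $\Chow_\infty(\chi)$.
\end{proof}

It remains to prove the lemma that provided $\psi$. This is a standard
application of the inverse function theorem, as in
LeBrun-Simanca~\cite{LS94}, and it is the only place where the cscK condition
and the automorphism group enter.

\begin{lem}\label{lem:ift}
Let $(X,L)$ have finite automorphism group, let $\omega\in c_1(L)$ be a cscK
metric, and let $f$ be a smooth real function. For all small $\epsilon$ there
is a potential $\psi_\epsilon$ such that
$S(\omega_{\psi_\epsilon})-\epsilon f$ is constant, and $\psi_\epsilon\to0$ in
$C^2$ as $\epsilon\to0$.
\end{lem}
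\begin{proof}
Fix $\alpha\in(0,1)$. The assignment $\psi\mapsto S(\omega_\psi)$ defines a
smooth map from a neighborhood of $0$ in $C^{4,\alpha}(X)/\mathbf{R}$ to
$C^{0,\alpha}(X)/\mathbf{R}$. Since $S(\omega)$ is constant, this map sends $0$
to $0$, and its derivative there is a non-zero multiple of the Lichnerowicz
operator $\mathcal{D}^*\mathcal{D}$, where
$\mathcal{D}\psi=\bar\partial\nabla^{1,0}\psi$.

If $\mathcal{D}\psi=0$, then $\nabla^{1,0}\psi$ is a holomorphic vector field
which lifts to $L$. It must vanish, as the automorphism group is finite. The
self-adjoint elliptic operator $\mathcal{D}^*\mathcal{D}$ thus has only the
constants in its kernel, so it is an isomorphism from
$C^{4,\alpha}(X)/\mathbf{R}$ to $C^{0,\alpha}(X)/\mathbf{R}$. The inverse
function theorem gives solutions $\psi_\epsilon$, which tend to zero in
$C^{4,\alpha}$ when normalized to have average zero. They are smooth by
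elliptic regularity.
\end{proof}

\end{document}
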